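\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
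\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[The spectrum of the monogenic core]{The spectrum of the monogenic core of\\ non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 19D50, 19D55, 19E15, 55P43}
\keywords{Tensor triangular geometry, non-commutative motives, algebraic $K$-theory, Tate motives, nilpotence}

\begin{abstract}
We compute the Balmer spectrum of the monogenic core of non-commutative motives over every field and, more generally, over every noetherian ring $k$ such that $k\otimes\bbQ$ is locally a complete intersection. Dell'Ambrogio and Tabuada had found two of its points when $k$ is a finite field or its algebraic closure. The fibers over the closed points of $\Spec(\bbZ)$ are computed for all commutative rings. The generic fiber does require a hypothesis: over $\bbQ[x,y]/(x,y)^2$ it has infinite Krull dimension. As an application, we prove that over any field the spectrum of rational Tate motives is a single point.
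\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Tensor triangular geometry}
The \emph{spectrum} $\Spc(\cT)$ of a tensor triangulated category $\cT$, introduced by Balmer \cite{Bal05}, is the set of its prime thick $\otimes$-ideals. Its closed subsets are the intersections of the supports $\supp(a)=\{\cP\mid a\notin\cP\}$. When $\cT$ is rigid, computing this space amounts to deciding which objects can be built from which others using cones, retracts and tensor products. The model for such a computation is the theorem of Hopkins and Smith \cite{HS} on finite spectra. There, above each prime number, one finds a chain of points indexed by a height $1,2,\ldots,\infty$.

\subsection*{Non-commutative motives}
Let $k$ be a commutative ring. The tensor triangulated categories $\Mot^a_k$ and $\Mot^l_k$ of \emph{non-commutative motives} receive the universal additive and the universal localizing invariant of dg categories over $k$; see \cite{Tab,CT2}. The unit object corepresents connective $K$-theory $K$ in the first and non-connective $K$-theory $\bbK$ in the second \cite{Tab,CT1}. The thick subcategories $\Core^a_k$ and $\Core^l_k$ generated by the unit are called the \emph{monogenic cores}.

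Dell'Ambrogio and Tabuada \cite{DT} began the study of their spectra. They computed the rationalized core $\Core^a_{k;\bbQ}$ when $k$ is a finite ring or $\overline{\bbF_p}$. When $k$ is $\bbF_{p^r}$ or $\overline{\bbF_p}$, they proved that the spectrum of either core surjects onto $\Spec(\bbZ)$, with a single point over $(0)$ and a single point over $(p)$. Their method uses that $K_*(k)$, localized at one of these two primes, is concentrated in degree zero. This fails at the other primes. For a general field it also fails rationally, and the rational $K$-groups are not even known. We show that the spectrum can be computed nonetheless.

\section{Statement of results}

We write $\Core_k$ for either monogenic core, and $R_k$ for the ring spectrum $K(k)$ or $\bbK(k)$ accordingly. Every statement applies to both. The category $\Core_k$ is that of perfect $R_k$-modules; see \S\ref{sub:cores}. Let
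\[
\rho:\Spc(\Core_k)\too\Spec(\bbZ)
\]
be the continuous map sending $\cP$ to $\{n\mid\cone(n\cdot\mathrm{id}_\one)\notin\cP\}$; see \cite{Bal10}.

Let $x\in\Spec(k)$ have residue field $\kappa(x)$, with separable closure $\kappa(x)^s$, and let $\ell$ be a prime number. We have maps of ring spectra $R_k\to K(\kappa(x))\to\bbZ$. If $\ell\neq\chr\kappa(x)$, we also have a map $R_k\to KU_{\ell,x}:=K(\kappa(x)^s)^\wedge_\ell[\beta^{-1}]$, where $\beta$ is the Bott element. These maps define prime ideals of $\Core_k$:
\begin{align*}
\cP_0(x)&:=\{M\mid M\otimes_{R_k}\bbQ=0\},\\
\cP_{\ell,1}(x)&:=\{M\mid M\otimes_{R_k}KU_{\ell,x}/\ell=0\}\qquad(\ell\neq\chr\kappa(x)),\\
\cP_{\ell,\infty}(x)&:=\{M\mid M\otimes_{R_k}\bbF_\ell=0\}.
\end{align*}
We omit $x$ when the prime does not depend on it.

\begin{theorem}\label{thm:fields}
Let $k$ be any field, of characteristic $p\geq0$. The points of $\Spc(\Core_k)$ are the pairwise distinct primes $\cP_0$, $\cP_{\ell,1}$ (for $\ell\neq p$) and $\cP_{\ell,\infty}$ (for all $\ell$). The specializations go upwards in the following diagram, whose left branch is absent if $p=0$:
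\[
\xymatrix@R=1em{
\cP_{p,\infty} & \cP_{\ell,\infty} & \cP_{\ell',\infty} & \cdots\\
& \cP_{\ell,1}\ar@{-}[u] & \cP_{\ell',1}\ar@{-}[u] & \cdots\\
& \cP_0 \ar@{-}[uul]\ar@{-}[u]\ar@{-}[ur] &&
}
\]
The proper closed subsets are the finite subsets closed under specialization.
\end{theorem}

The two points found in \cite[Thm.~1.2]{DT} are $\cP_0$ and $\cP_{p,\infty}$. Those results suggested that over a finite field the spectrum is governed by $\Spec(\bbZ)$. By Theorem~\ref{thm:fields}, however, $\rho$ is not injective for any field: of the heights of Hopkins and Smith, $1$ and $\infty$ both survive.

For a ring $k$, let $\mathrm{comp}(k)$ be the set of connected components of $\Spec(k)$.

\begin{theorem}\label{thm:rings}
Let $k$ be a commutative ring.
\begin{itemize}
\item[(i)] For every prime number $\ell$, the maps $x\mapsto\cP_{\ell,\infty}(x)$ and $x\mapsto\cP_{\ell,1}(x)$ induce a bijection
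\[
\mathrm{comp}(k)\sqcup\mathrm{comp}(k[1/\ell])\stackrel{\sim}{\too}\rho^{-1}(\ell\bbZ).
\]
\item[(ii)] Assume that $k$ is noetherian and that every local ring of $k\otimes\bbQ$ is a complete intersection. Then $x\mapsto\cP_0(x)$ induces a bijection $\mathrm{comp}(k)\stackrel{\sim}{\to}\rho^{-1}(0)$.
\item[(iii)] Assume moreover that $\Spec(k)$ is connected. Then $\cP_0$ specializes to every point, each $\cP_{\ell,1}(x)$ specializes to $\cP_{\ell,\infty}$, and there are no other non-trivial specializations. The proper closed subsets are the finite subsets closed under specialization. The thick subcategories of $\Core_k$ correspond bijectively, via supports, to the subsets closed under specialization.
\end{itemize}
\end{theorem}

The hypothesis in (ii) holds for all regular rings, all finite rings, and all noetherian rings of positive characteristic. One would like to remove it. This is impossible, already for the simplest ring that violates it.

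\begin{theorem}\label{thm:wild}
Let $F$ be a field of characteristic zero and $k=F[x,y]/(x,y)^2$. Then the fiber $\rho^{-1}(0)\subset\Spc(\Core_k)$ has infinite Krull dimension, and $K_8(k)$ contains an element that is not nilpotent in $K_*(k)$.
\end{theorem}

For any noetherian ring, the additional points all come from Hochschild homology; see Theorem~\ref{thm:detection}. We do not know whether they exist for every ring that fails the hypothesis in (ii).

We give two applications. The first concerns Voevodsky's motives.

\begin{corollary}\label{cor:tate}
Over any field $F$, the tensor triangulated categories of geometric Tate motives and of geometric Artin--Tate motives with $\bbQ$-coefficients have a spectrum consisting of a single point.
\end{corollary}

Peter \cite{Pet} proved this under a vanishing hypothesis of Beilinson--Soul\'e type on motivic cohomology, which holds for algebraic extensions of the prime fields. The statement for Tate motives over all fields is mentioned as conjectural by Schemeil and Sparks \cite[\S1.2]{SS}, and their description of the integral Tate spectrum \cite[Cor.~C]{SS} is conditional on it. That description is now unconditional. The shape of the space in Theorem~\ref{thm:fields} first appeared in Gallauer's computation \cite{Gal19} for Tate motives over $\overline{\bbQ}$.

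\begin{corollary}\label{cor:nishida}
If $k$ is as in Theorem~\ref{thm:rings}(ii), for instance a field, then every element of $\bbK_n(k)$ with $n\neq0$ is nilpotent.
\end{corollary}

For $k=\bbZ$ this is due to Blumberg and Mandell \cite{BM}.

\section{Preliminaries}

\subsection{Ring spectra}
\emph{Commutative} ring spectra are $E_\infty$-rings. An \emph{$R$-algebra} is an $E_1$-algebra in $R$-modules. Tensor products are derived. We put $\Spc(R):=\Spc(\Perf(R))$, call its points the \emph{primes of $R$}, and define $\rho$ as above. A prime of $R$ \emph{comes from} a commutative $R$-algebra $S$ if it lies in the image of $\Spc(S)\to\Spc(R)$. The functor $\Perf$ preserves filtered colimits, and $\Spc$ turns them into limits \cite[\S8]{Gal18}.

Given an $R$-algebra $B$, we call an $R$-module $N$ \emph{$B$-acyclic} if $B\otimes_RN=0$. These modules form a localizing subcategory. We will often use two remarks without comment. First, if a commutative $R$-algebra $S$ is $B$-acyclic, then so is every $S$-module. Second, if a filtered colimit of algebras vanishes, then so does one of its terms, because an algebra vanishes exactly when $1=0$ in it.

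We also need the following special case of \cite[Thm.~1.1]{DS}. If $\pi_*S$ is a polynomial ring over a field or over $\bbZ_\ell$, on finitely many generators of positive even degree, then $\Spc(S)$ is homeomorphic to the space of homogeneous primes of $\pi_*S$. The point attached to $\mathfrak q$ is $\{M\mid(\pi_*M)_{\mathfrak q}=0\}$.

\subsection{The monogenic cores}\label{sub:cores}
The categories $\Mot^a_k$ and $\Mot^l_k$ underlie symmetric monoidal stable $\infty$-categories. Their units have the commutative ring spectra $K(k)$ and $\bbK(k)$ as endomorphisms; see \cite{Tab,CT1,CT2}, and \cite{BGT,HSS} for the multiplicative statement. Hence $\Core_k\simeq\Perf(R_k)$ as tensor triangulated categories. In particular $\Core_k$ is rigid, and each of its thick subcategories is a radical $\otimes$-ideal. The trace maps from $K$-theory to $TC$, $THH$ and $HC^-$ are maps of commutative ring spectra \cite{BGT}.

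\subsection{Faithful maps}
The next two lemmas are a variant of the surjectivity criteria of Balmer \cite{Bal18} and of Barthel, Castellana, Heard and Sanders \cite{BCHS}.

\begin{lemma}\label{lem:BP}
For every prime $\cP$ of $R$ there is a non-zero $R$-algebra $B_\cP$ such that:
\begin{enumerate}
\item Every $M\in\cP$ is $B_\cP$-acyclic.
\item If $M\notin\cP$ is perfect and $M\otimes_RN$ is $B_\cP$-acyclic, then so is $N$.
\item $\cP$ comes from $S$ if and only if $S$ is not $B_\cP$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\to L$ be the finite localization which kills $\cP$. Put
\[
B_\cP:=L\otimes_R\bigotimes_{M\notin\cP}\End_R(M),
\]
where $M$ runs over the isomorphism classes of perfect modules outside $\cP$, and the infinite tensor product is the colimit of the finite ones. Item (1) is clear. Item (2) holds because $B_\cP$ is a retract of $B_\cP\otimes_R\End_R(M)$.

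For (3), let $\cI\subset\Perf(S)$ be the thick subcategory generated by $\cP\otimes_RS$. By \cite[Thm.~2.1]{NeeLoc}, a perfect $S$-module is killed by $L$ exactly when it lies in $\cI$. The complement of $\cP$ is closed under tensor products. So $B_\cP\otimes_RS\neq0$ if and only if $\cI$ contains no $M\otimes_RS$ with $M\notin\cP$. By \cite[Lemma~2.2]{Bal05}, this holds if and only if some prime of $S$ contains $\cI$ and none of these objects. Such a prime is precisely a preimage of $\cP$. Taking $S=R$ gives $B_\cP\neq0$.
\end{proof}

\begin{definition}
A map $R\to S$ of commutative ring spectra is \emph{faithful} if $B\otimes_RS\neq0$ for every non-zero $R$-algebra $B$.
\end{definition}

\begin{lemma}\label{lem:faithful}
Faithful maps induce surjections on spectra. They are stable under composition, base change and filtered colimits. The following maps are faithful:
\begin{enumerate}
\item a map $R\to S$ having an $R$-linear retraction;
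\item the map $R\to\pi_0R$, when $R$ is connective and bounded;
\item the quotient of a discrete ring by an ideal of nilpotent elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Surjectivity follows from Lemma~\ref{lem:BP}(3). Composition and base change are immediate. For a filtered colimit of maps $R_i\to S_i$, note that $B\otimes_RS$ is the colimit of the algebras $B\otimes_{R_i}S_i$. In cases (1) and (2), and in case (3) for a finitely generated ideal, the source lies in the thick subcategory generated by modules over the target. The general case of (3) follows by taking a colimit.
\end{proof}

\subsection{Heights}
Fix a prime number $\ell$. Let $v$ be an Adams self-map of the Moore spectrum $\bbS/\ell$, and let $V$ be its cone. A spectrum $N$ is $K(1)$-acyclic exactly when $(N/\ell)[v^{-1}]=0$, which is the case if $N/\ell$ is bounded above. A prime $\cP$ with $\rho(\cP)=\ell\bbZ$ has \emph{height one} if $R\otimes V\in\cP$, and \emph{large height} otherwise. Maps of ring spectra preserve these two types. Lemma~\ref{lem:BP} gives the following, where $B=B_\cP$.

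\begin{lemma}\label{lem:heights}
If $\rho(\cP)=0$, then $B$ is rational. If $\rho(\cP)=\ell\bbZ$, then:
\begin{enumerate}
\item $N$ is $B$-acyclic as soon as $N/\ell$ is.
\item If $\cP$ has large height, $N$ is $B$-acyclic as soon as $N\otimes V$ is.
\item If $\cP$ has height one, every $K(1)$-acyclic $R$-module is $B$-acyclic, and $B$ is not $K(1)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (3) needs comment. As $B\otimes V=0$, we have $B\otimes_RN/\ell\simeq B\otimes_R(N/\ell)[v^{-1}]$. This gives the first claim. For $N=R$ it gives the second, since $B/\ell\neq0$ by (1).
\end{proof}

In particular $\rho^{-1}(0)=\Spc(R_\bbQ)$.

\begin{lemma}\label{lem:topology}
Assume that all fibers of $\rho:\Spc(R)\to\Spec(\bbZ)$ are finite, and that $\rho^{-1}(0)$ is a single point $\cP_0$ which specializes to every point. Then every proper closed subset is finite, and thick subcategories correspond bijectively to subsets closed under specialization.
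\end{lemma}

\begin{proof}
If $M\notin\cP_0$, then $\supp(M)$ is the whole space. If $M\in\cP_0$, then $M_\bbQ$ has empty support and so vanishes. Thus $n\cdot\mathrm{id}_M=0$ for some $n\geq1$, and $\supp(M)$ lies in the fibers over the prime divisors of $n$. So proper closed subsets are finite and the space is noetherian. Now apply \cite[Thm.~4.10]{Bal05}.
\end{proof}

\section{Proof of Theorem~\ref{thm:fields}}

The proof combines a general rigidity statement (Theorem~\ref{thm:rigidity}) with three known computations.

\medbreak
\textbf{Computation 1:} If $F_0$ is the algebraic closure of a prime field, then $K_n(F_0)_\bbQ=0$ for all even $n>0$ (Quillen, Borel); see \cite[\S IV.1]{Wei}.

\medbreak
\textbf{Computation 2:} If $A$ is $\bbZ$ or a finitely generated field, then $K(A)\otimes V$ is bounded. If $A$ is a finitely generated field of characteristic $\ell$, then already $K(A)/\ell$ is bounded. The second statement is due to Geisser and Levine \cite{GL}. Away from the characteristic, the first is a form of the Lichtenbaum--Quillen conjecture: the map $K(A)/\ell\to L_{K(1)}K(A)/\ell$ is an isomorphism on homotopy in large degrees. It follows from the norm residue theorem of Voevodsky and Rost; see \cite[Thms.~1.1 and~1.2]{CM}. For $A=\bbZ$, apply this to $\bbZ[1/\ell]$ and use the localization sequence.

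\medbreak
\textbf{Computation 3:} If $F$ is separably closed and $\ell\neq\chr F$, then $K(F)^\wedge_\ell$ is $\ell$-complete connective complex $K$-theory, with homotopy ring $\bbZ_\ell[\beta]$ (Suslin); see \cite[\S\S VI.1--3]{Wei}. Its primes are therefore $(0)$, $(\beta)$, $(\ell)$ and $(\ell,\beta)$. The only one of height one is $(\ell)$, which is the kernel of $M\mapsto M[\beta^{-1}]/\ell$.

\subsection{Rigidity of primes}
Let $\cC$ be a $\bbQ$-linear presentably symmetric monoidal stable $\infty$-category with compact unit $\one$. Write $\Gamma$ for the mapping spectrum out of $\one$, and put $R:=\Gamma(\one)$. The functor $\Gamma$ preserves colimits, so $\Gamma(N\otimes_RX)\simeq N\otimes_R\Gamma(X)$ for every $R$-module $N$ and every $X\in\cC$.

Following Kimura \cite{Kim}, call $X$ \emph{odd} if $\Sym^nX=0$ for some $n\geq1$, and \emph{even} if $\Lambda^nX=0$ for some $n\geq1$. Suspension exchanges the two notions. Even objects are closed under tensor products \cite[Prop.~5.10]{Kim}, and both classes are closed under extensions \cite{Gul}. If $O$ is odd, every map $f:O\to\one$ is $\otimes$-nilpotent, since $f^{\otimes n}$ factors through $\Sym^nO$. This is Kimura's form of the argument of Voevodsky \cite{Voe} and Voisin \cite{Voi} for algebraically trivial cycles.

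\begin{lemma}\label{lem:even}
Let $P$ be a commutative algebra in $\cC$. Assume that $\one\to P$ is a filtered colimit of maps $\one\to P_\alpha$ with even cofibers. Then $R\to\Gamma(P)$ is faithful.
\end{lemma}

\begin{proof}
Let $B$ be an $R$-algebra with $B\otimes_R\Gamma(P)=0$, and consider the algebra $B':=B\otimes_R\one$ in $\cC$. The unit map $\one\to B'\otimes P$ is null. By compactness, so is $\one\to B'\otimes P_\alpha$ for some $\alpha$. Hence the $B'$-linear map $B'\to B'\otimes P_\alpha$ is null. Let $f:O\to\one$ be the fiber of $\one\to P_\alpha$. Then $B'\otimes f$ has a section, and so does $B'\otimes f^{\otimes n}$ for every $n$. But $O$ is odd, so $f^{\otimes n}=0$ for large $n$. Thus $B'=0$ and $B=\Gamma(B')=0$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $A$ be a commutative algebra in $\cC$ such that the cofiber $A/\one$ of its unit is odd. Then any two maps of commutative algebras $x,y:A\to\one$ induce the same map $\Spc(R)\to\Spc(\Gamma(A))$.
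\end{theorem}

\begin{proof}
Let $P:=\one\otimes_A\one$ be the pushout of $x$ and $y$. It is the realization of the two-sided bar construction. The skeleta $P_n$ satisfy
\[
P_0=\one,\qquad P_n/P_{n-1}\simeq(\Sigma(A/\one))^{\otimes n}.
\]
These layers are even, hence so is $P_n/\one$. By Lemmas~\ref{lem:even} and~\ref{lem:faithful}, the map $\Spc(\Gamma(P))\to\Spc(R)$ is surjective. By construction, the two composites $A\rightrightarrows\one\to P$ are homotopic maps of commutative algebras. So the two maps in the statement agree after precomposition with a surjection.
\end{proof}

When $A$ is the cohomology of a curve, $P$ is the familiar bar model for the functions on the unipotent path torsor from $x$ to $y$.

\subsection{The generic fiber}
We use the commutative algebra $\KGL$ in the stable motivic category $\mathrm{SH}(F)$, which represents $K$-theory as a presheaf of commutative ring spectra \cite[\S15]{BH}. By \cite[\S\S14 and~16]{CD}, Voevodsky's category $\mathrm{DM}(F;\bbQ)$ is the category of modules over a commutative algebra $H_B$. Moreover, $\KGL_\bbQ$ is a commutative $H_B$-algebra, equivalent to $\bigoplus_{i\in\bbZ}H_B(i)[2i]$.

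\begin{proposition}\label{prop:generic}
For every field $F$, the space $\Spc(K(F)_\bbQ)$ is a single point.
\end{proposition}

\begin{proof}
The space is non-empty. Let $F_0$ be the algebraic closure of the prime field. We reduce to $F_0$ by moving along curves, as in Suslin's rigidity argument \cite{Sus}.

\emph{Step 1: the field $F_0$.} Let $R=K(F_0)_\bbQ$. The bar resolution of the $R$-module $\bbQ$ has layers $R\otimes_\bbQ(\Sigma(R/\bbQ))^{\otimes n}$ for $n\geq0$. By Computation~1, these are sums of even suspensions of $R$. So $\bbQ$ is obtained from $R$ by attaching even cells, and it is the filtered colimit of its finite subcomplexes containing the bottom cell. Lemma~\ref{lem:even}, applied to the category of $R$-modules, shows that $R\to\bbQ$ is faithful. Hence $\Spc(R)$ is a point.

\emph{Step 2: curves.} Let $F$ be algebraically closed and let $C$ be a smooth connected affine curve over $F$. We claim that all points of $C(F)$ induce the same map $\Spc(K(F)_\bbQ)\to\Spc(K(C)_\bbQ)$.

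Let $\overline C$ be the smooth compactification, with $s\geq1$ points at infinity. The Gysin triangle for the reduced motive of $C$ reads
\[
\bbQ(1)[1]^{\oplus(s-1)}\too\widetilde M(C)\too M_1(\overline C).
\]
The first term is odd, and so is the third \cite[Thm.~4.2]{Kim}. Hence $\widetilde M(C)$ is odd. Let $\cC$ be the category of $\KGL_\bbQ$-modules, and let $A:=\underline{\mathrm{Hom}}(\Sigma^\infty_+C,\KGL_\bbQ)$. Then $\Gamma(\one)=K(F)_\bbQ$ and $\Gamma(A)=K(C)_\bbQ$. The object $A/\one$ is dual to the image of $\widetilde M(C)$ in $\cC$, so it is odd. Theorem~\ref{thm:rigidity} proves the claim.

\emph{Step 3: algebraically closed fields.} Let $F$ be algebraically closed and let $M$ be a perfect $K(F)_\bbQ$-module. There are a finitely generated $F_0$-subalgebra $\eta:D\hookrightarrow F$ and a perfect $K(D)_\bbQ$-module $M'$ such that $M\simeq\eta^*M'$. Choose an $F_0$-point $\xi:D\to F_0\subset F$. Then $\eta$ and $\xi$ are $F$-points of the irreducible affine variety $\Spec(D\otimes_{F_0}F)$. If they differ, they lie on an irreducible closed curve \cite[\S6]{Mum}. Step~2, applied to its normalization, gives $\supp(M)=\supp(\xi^*M')$. The module $\xi^*M'$ is extended from $F_0$, so by Step~1 its support is empty or everything. Since supports distinguish primes, there is only one prime.

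\emph{Step 4: all fields.} For a finite extension $F'/F$, the transfer divided by the degree is a $K(F)$-linear retraction of $K(F)_\bbQ\to K(F')_\bbQ$. By Lemma~\ref{lem:faithful}, the map $K(F)_\bbQ\to K(\overline F)_\bbQ$ is faithful. Now apply Step~3.
\end{proof}

\subsection{The closed fibers}

\begin{proposition}\label{prop:closed}
Let $F$ be a field and $\ell$ a prime number. The only prime of $K(F)$ of large height over $\ell$ is $\cP_{\ell,\infty}$. If $\ell\neq\chr F$, the only prime of height one over $\ell$ is $\cP_{\ell,1}$. If $\ell=\chr F$, there is none.
\end{proposition}

\begin{proof}
The primes $\cP_{\ell,\infty}$ and $\cP_{\ell,1}$ have the stated heights, because $\bbF_\ell\otimes V\neq0$ and $KU\otimes V=0$. Put $R=K(F)$, let $\cP$ be a prime over $\ell$, and put $B=B_\cP$.

Let $\cP$ have large height, and suppose that $B\otimes_R\bbZ=0$. Then $B\otimes_{K(F_1)}\bbZ=0$ for some finitely generated subfield $F_1$. By Computation~2, the $K(F_1)$-module $K(F_1)\otimes V$ is a finite extension of $\bbZ$-modules. So $B\otimes V=0$, contradicting Lemma~\ref{lem:heights}(2). Thus $\cP$ comes from $\bbZ$, and $\cP=\cP_{\ell,\infty}$.

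Let $\cP$ have height one. If $\ell=\chr F$, then $R$ is $K(1)$-acyclic by Computation~2 and passage to the colimit. This contradicts Lemma~\ref{lem:heights}(3). So $\ell\neq\chr F$.

Let $F'/F$ be a finite Galois extension with group $G$. We show that $K(F')$ is not $B$-acyclic, by a transfer argument in the style of \cite{Tho,CMNN}. The unit and the transfer give $R$-linear maps
\begin{equation}\label{eq:transfer}
R\otimes\Sigma^\infty_+BG\too K(F')_{hG}\too R.
\end{equation}
The composite classifies the $F$-linear representation $F'$ of $G$. By the normal basis theorem, this is the regular representation. So the composite is $R\otimes\mathrm{tr}$, where $\mathrm{tr}:\Sigma^\infty_+BG\to\bbS$ is the stable transfer. Now $\mathrm{tr}$ factors as $\bbS_{hG}\to\bbS^{hG}\to\bbS$, where the first map is the norm. In the $K(1)$-local category the norm is an equivalence \cite{HoS}, so $\mathrm{tr}$ has a $K(1)$-local section. If $K(F')$ were $B$-acyclic, then \eqref{eq:transfer} would show that $B\otimes\mathrm{tr}$ is null. Then $B$ would be $K(1)$-acyclic, contradicting Lemma~\ref{lem:heights}(3).

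Passing to the colimit, $K(F^s)$ is not $B$-acyclic. By Lemma~\ref{lem:heights}(1), neither is $K(F^s)^\wedge_\ell$. So $\cP$ comes from $K(F^s)^\wedge_\ell$, and $\cP=\cP_{\ell,1}$ by Computation~3.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:fields}}
For a field we have $K(k)=\bbK(k)$. Propositions~\ref{prop:generic} and~\ref{prop:closed} give the list of points, which are distinguished by $\rho$ and by their heights. The specialization $\cP_0\rightsquigarrow\cP_{\ell,\infty}$ comes from $\Spec(\bbZ)$. For $\ell\neq p$, the chain $(0)\rightsquigarrow(\ell)\rightsquigarrow(\ell,\beta)$ of Computation~3 must map to $\cP_0\rightsquigarrow\cP_{\ell,1}\rightsquigarrow\cP_{\ell,\infty}$. There are no further specializations, since $\rho^{-1}(\ell\bbZ)$ and $\{\cP_{\ell,\infty}\}=\supp(K(k)\otimes V)$ are closed. Lemma~\ref{lem:topology} describes the closed subsets. \qed

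\subsection{Proof of Corollary~\ref{cor:tate}}
Base change to $\overline F$ sends Artin--Tate motives to Tate motives. With rational coefficients it is injective on morphisms between geometric motives, by transfers and continuity. Base change along $H_B\to\KGL_\bbQ$ is also injective on morphisms, because $H_B$ is a direct summand of $\KGL_\bbQ$. It sends $\bbQ(i)[2i]$ to the unit. So each of the two categories admits a tensor triangulated functor to $\Perf(K(\overline F)_\bbQ)$ which is injective on morphisms. Such a functor out of a rigid category is surjective on spectra \cite[Thm.~1.3]{Bal18}. Proposition~\ref{prop:generic} concludes the proof. \qed

\section{Proof of Theorem~\ref{thm:rings}}

We reduce to Theorem~\ref{thm:fields} by descent. Recall that a presheaf of spectra on the finite type schemes over a noetherian ring is a cdh sheaf if and only if it kills $\emptyset$ and sends Nisnevich squares and abstract blow-up squares to cartesian squares. This condition is preserved by exact functors such as $B\otimes_R-$. We use the following three results. In them, $TC$ is $\ell$-completed, and $HH$, $HC^-$ and $HP$ are taken relative to $\bbQ$.

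\medbreak
\textbf{Descent 1:} On noetherian schemes $X$ of finite dimension, homotopy $K$-theory $KH$ is represented by $\KGL_X\in\mathrm{SH}(X)$, and these commutative algebras are stable under pullback \cite{Cis,BH}. On the finite type schemes over such an $X$, the map $\bbK\to KH$ is the cdh sheafification \cite[Thm.~6.3]{KST}. The functor $KH$ is nil-invariant, preserves filtered colimits of rings, and agrees with $K$ on fields \cite[\S IV.12]{Wei}.

\medbreak
\textbf{Descent 2:} For every commutative ring $A$, the maps $\bbK(A)\to\bbK(A[1/\ell])\to KH(A[1/\ell])$ are $K(1)$-equivalences; see \cite[Thm.~1.1]{BCM} and \cite[\S IV.12]{Wei}.

\medbreak
\textbf{Descent 3:} The presheaves
\[
\fib(\bbK/\ell\to TC/\ell),\qquad\fib(\bbK_\bbQ\to HC^-(-\otimes\bbQ)),\qquad HP(-\otimes\bbQ)
\]
are cdh sheaves. Indeed, they are truncating invariants by theorems of Dundas, Goodwillie and McCarthy, and truncating invariants satisfy cdh descent \cite[Appendix~A]{LT}.

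\medbreak
For a ring map $A\to A'$, put $THH(A;A'):=THH(A)\otimes_AA'$.

\begin{theorem}\label{thm:detection}
Let $k$ be noetherian. Every prime of $R_k$ comes from $K(\kappa(x))$ or from $THH(k;\kappa(x))$, for some $x\in\Spec(k)$.
\end{theorem}

\subsection{From $THH$ to $TC$}
We first prove a lemma. Related arguments for $TC$ with finite coefficients appear in \cite{CMM}.

\begin{lemma}\label{lem:TC}
Let $\cP$ be a prime of $R=R_k$ of large height over $\ell$, let $B=B_\cP$, and let $A$ be a commutative $k$-algebra. If $THH(A)$ is $B$-acyclic, then so is $TC(A)$.
\end{lemma}

\begin{proof}
Give $R$, $K(\bbZ)$ and their modules the trivial cyclotomic structure. The trace makes $THH(A)$ a commutative $R$-algebra in cyclotomic spectra. So
\[
N\longmapsto TC(THH(A)\otimes_{K(\bbZ)}N)
\]
is an exact functor from $K(\bbZ)$-modules to $R$-modules. It sends $K(\bbZ)\otimes V$ to $TC(A)\otimes V$. By Computation~2 and the finite generation of the groups $K_n(\bbZ)$, the module $K(\bbZ)\otimes V$ is a finite extension of shifts of $\bbF_\ell$. By Lemma~\ref{lem:heights}(2), it therefore suffices to show that $TC(X)$ is $B$-acyclic, where $X:=THH(A)\otimes_{K(\bbZ)}\bbF_\ell$.

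The algebra $X$ is connective, killed by $\ell$, and $B$-acyclic. Writing $\bbT$ for the circle group, we have by \cite[Cor.~1.5]{NS}
\[
TC(X)=\fib(\can-\varphi:X^{h\bbT}\to X^{t\bbT}).
\]
Here $\can$ and $\varphi$ are maps of commutative $R$-algebras. Let $t\in\pi_{-2}\bbF_\ell^{h\bbT}=H^2(B\bbT;\bbF_\ell)$ be the generator. The cofiber of multiplication by $t$ on $X^{h\bbT}$ is $X$, and $\can$ is the localization at $t$ \cite[Lemma~IV.4.12]{NS}. Hence both $t$ and $\can$ become equivalences after applying $B\otimes_R-$.

For the trivial cyclotomic structure on $\bbF_\ell$, the map $\varphi$ is the pullback along $B\bbT\to B(\bbT/C_\ell)$, followed by $\can$. So $\varphi(t)=\ell\cdot\can(t)=0$, and $\varphi\circ t$ is null as a map of $R$-modules. It follows that $(\can-\varphi)\circ t\simeq\can\circ t$. Thus $\can-\varphi$ also becomes an equivalence after applying $B\otimes_R-$.
\end{proof}

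\subsection{Proof of Theorem~\ref{thm:detection}}
Put $R=R_k$, let $\cP$ be a prime, and put $B=B_\cP$. Suppose that all the algebras $K(\kappa(x))$ and $THH(k;\kappa(x))$ are acyclic, where ``acyclic'' means $B$-acyclic. We will show that $B=0$, which is absurd. Let $A$ be a local ring of $k$. It has finite dimension.

\emph{Step 1: $KH(Z)$ is acyclic for every closed subscheme $Z\subset\Spec(A)$.} We argue by noetherian induction, and may assume that $Z$ is reduced and non-empty. Let $\eta$ be a generic point of $Z$. The algebra $K(\kappa(\eta))$ is the colimit of the $KH(U)$, over the affine open neighborhoods $j:U\hookrightarrow Z$ of $\eta$. So $KH(U)$ is acyclic for one of them. Let $i:W\hookrightarrow Z$ be its closed complement. By induction, $KH(W)$ is acyclic.

Let $E$ be the fiber of $\KGL_Z\to j_*\KGL_U$. It is a $\KGL_Z$-module with $j^*E=0$. The fiber of $\KGL_Z\to i_*\KGL_W$ is $j_!\KGL_U$, and $j_!\KGL_U\otimes_{\KGL_Z}E\simeq j_!j^*E=0$. Hence $E\simeq i_*\KGL_W\otimes_{\KGL_Z}E$. Taking global sections, we see that the $KH(Z)$-module $\fib(KH(Z)\to KH(U))$ is a $KH(W)$-module. So it is acyclic, and so is $KH(Z)$.

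\emph{Step 2: $THH(A)$ is acyclic.} The $A$-module $B\otimes_RTHH(A)$ vanishes after tensoring with each residue field of $A$. So it is zero, by \cite[Lemma~2.12]{NeeChr}.

\emph{Step 3: $\bbK(A)$ is acyclic.} If $\cP$ has height one, this follows from Step~1, Descent~2 and Lemma~\ref{lem:heights}(3).

In the other two cases, we claim that $B\otimes_R\bbK(-)$ is a cdh sheaf on the finite type $A$-schemes $Y$. If $\cP$ has large height, then $TC(A)$ is acyclic by Step~2 and Lemma~\ref{lem:TC}. Hence every $TC(Y)$ is acyclic, and the claim follows from Descent~3 and Lemma~\ref{lem:heights}(1). If $\rho(\cP)=0$, then $B$ is rational, and every $HH(Y_\bbQ)$ is acyclic by Step~2. We have $HH=HC^-/t$ and $HP=HC^-[t^{-1}]$. So $HC^-(Y_\bbQ)\to HP(Y_\bbQ)$ has acyclic fiber, and the claim again follows from Descent~3.

Let $\Phi:=\fib(\bbK\to KH)$. By the claim and Descent~1, the presheaf $B\otimes_R\Phi$ is a cdh sheaf. It is built from $\Phi$ by colimits and shifts, and $\Phi$ sheafifies to zero. Therefore $B\otimes_R\Phi=0$. Together with Step~1, this shows that $\bbK(A)$ is acyclic.

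\emph{Step 4: conclusion.} By Step~3, every point of $\Spec(k)$ has an affine open neighborhood $U$ such that $\bbK(U)$ is acyclic. Zariski descent for a finite cover shows that $\bbK(k)$ is acyclic. If $R=\bbK(k)$, this says that $B=0$.

Let $R=K(k)$. The rank map $K_0(k)\to\prod_{\mathrm{comp}(k)}\bbZ$ is surjective, and its kernel consists of nilpotent elements \cite[\S II.4]{Wei}. Each factor $\bbZ$ is an algebra over some $K(\kappa(x))$, so it is acyclic. By Lemma~\ref{lem:faithful}(3), $K_0(k)$ is acyclic. The cofiber of $R\to\bbK(k)$ is bounded above. It is therefore a colimit of finite extensions of $K_0(k)$-modules, and so is acyclic. Hence $R$ is acyclic, that is, $B=0$. \qed

\subsection{Primes coming from Hochschild homology}

\begin{proposition}\label{prop:HH}
Let $A$ be a noetherian local ring with residue field $\kappa$. Assume that $\chr\kappa>0$ or that $A$ is a complete intersection. Then every prime of $\bbK(A)$ that comes from $THH(A;\kappa)$ comes from $K(\kappa)$.
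\end{proposition}

The case of characteristic zero needs the following lemma.

\begin{lemma}\label{lem:lci}
Let $\kappa$ have characteristic zero, and let $A'$ be an artinian local complete intersection $\kappa$-algebra with residue field $\kappa$. Put $S:=\tau_{\geq0}HC^-(A'/\kappa)$. Then $\pi_0S=\kappa$, and $S\to\kappa$ is faithful.
\end{lemma}

\begin{proof}
Let $F^i$ be the Hodge filtration on the Hodge-completed derived de Rham complex of $A'/\kappa$. The multiplicative Hochschild--Kostant--Rosenberg theorem \cite{TV} identifies the commutative algebra $HC^-(A'/\kappa)$ with $\prod_{i\in\bbZ}F^i[2i]$, and $HP(A'/\kappa)$ with $\prod_{i\in\bbZ}F^0[2i]$. Since $HP$ is nil-invariant \cite[Thm.~4.1.15]{Lod}, we get $F^i\simeq\kappa$ for $i\leq0$.

The cotangent complex $L$ of $A'/\kappa$ has the form $A'^{\oplus n}\to A'^{\oplus n}$, in homological degrees $1$ and $0$. So $\Lambda^qL[-q]$ lies in cohomological degrees $[0,\min(q,n)]$. For $i\geq1$, it follows that $F^0/F^i$ lies in cohomological degrees $[0,\min(i-1,n)]$. The map $\kappa\to H^0(F^0/F^i)$ is injective, as one sees by mapping further to $A'$. Hence $F^i$ lies in cohomological degrees $[1,\min(i,n+1)]$. We conclude that $S=\bigoplus_{i\geq0}S(i)$ is a weight-graded commutative algebra, with $S(i)=F^i[2i]$, that $S(0)=\kappa$, and that for $i\geq1$
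\begin{equation}\label{eq:range}
\pi_jS(i)=0\quad\text{unless}\quad\max(i,2i-n-1)\leq j\leq2i-1.
\end{equation}
In particular $\pi_0S=\kappa$.

Let $\xi:I\to S$ be the fiber of $S\to\kappa$. Say that a weight-graded complex has \emph{defect $\geq m$} if its part of weight $w$ has homotopy only in degrees $\leq2w-m$, for every $w$. Defects add under $\otimes_\kappa$. The complex $I$ has defect $\geq1$, and $\Sigma I$ has defect $\geq0$. By the bar construction, the $m$-th tensor power $N$ of $I$ over $S$ has defect $\geq m$.

The bar resolution of $N$ has layers $S\otimes_\kappa(\Sigma I)^{\otimes a}\otimes_\kappa N$. These are free $S$-modules on generators of weight $w$ and degree $j\leq2w-m$. The spectrum of weight-preserving maps from one such generator to $S$ is $\Sigma^{-j}S(w)$. By \eqref{eq:range}, it is $(m-n-1)$-connective. Take $m=n+3$. The spectrum of weight-preserving $S$-linear maps $N\to S$ is then the limit of a tower with $2$-connective layers, so its $\pi_0$ vanishes. Hence $\xi^{\otimes m}=0$.

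Finally, if $B\otimes_S\kappa=0$, then $B\otimes_S\xi^{\otimes m}$ is both null and an equivalence. So $B=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HH}]
For ring maps $A\to A'\to\kappa$ we have
\[
THH(A;\kappa)\simeq(A'\otimes_AA')\otimes_{A'\otimes_\bbS A'}\kappa,\qquad THH(A';\kappa)\simeq A'\otimes_{A'\otimes_\bbS A'}\kappa.
\]
So $THH(A;\kappa)\to THH(A';\kappa)$ is a base change of the multiplication $A'\otimes_AA'\to A'$.

Assume that $\chr\kappa>0$, and take $A'=\kappa$. A Tate resolution \cite{Tate} of $\kappa$ over $A$ presents $\kappa\otimes_A\kappa$ as a strictly commutative dg algebra $\kappa\langle X\rangle$. Here $X$ consists of exterior variables of odd degree and divided power variables of even degree, finitely many in each positive degree. Since $\chr\kappa>0$, all elements of positive degree are nilpotent. So the dg subalgebra generated by the elements of degree $\leq d$ is finite-dimensional, for every $d$. By Lemma~\ref{lem:faithful}, the map $\kappa\otimes_A\kappa\to\kappa$ is faithful, and hence so is $THH(A;\kappa)\to THH(\kappa)$. The map $\bbK(A)\to THH(\kappa)$ factors through $K(\kappa)$, which settles this case.

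Assume now that $\chr\kappa=0$ and that $A$ is a complete intersection. Let $A'$ be the quotient of $A$ by a maximal regular sequence. It is an artinian complete intersection, and we choose a coefficient field $\kappa\subset A'$. The algebra $A'\otimes_AA'$ is bounded with $\pi_0=A'$, so $THH(A;\kappa)\to THH(A';\kappa)$ is faithful. The map $THH(\kappa)\to\kappa$ is faithful too, because $\pi_*THH(\kappa_1)=\Omega^*_{\kappa_1/\bbQ}$ is bounded for every finitely generated subfield $\kappa_1$. By base change, $THH(A';\kappa)\to HH(A'/\kappa;\kappa)$ is faithful.

So a prime of $\bbK(A)$ that comes from $THH(A;\kappa)$ comes from $HH(A'/\kappa;\kappa)$. As $A'$ is artinian, $\bbK(A')$ is connective. Hence the map $\bbK(A')\to HH(A'/\kappa;\kappa)$ factors through the algebra $S$ of Lemma~\ref{lem:lci}. The prime thus comes from $S$, and by that lemma from $\pi_0S=\kappa$. The map $\bbK(A')\to\pi_0S$ factors through $K_0(A')=\bbZ$, and therefore through $K(\kappa)$.
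\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:rings}}
Assume first that $k$ is noetherian, and put $R=R_k$.

\emph{The list of primes is complete.} Let $\cP$ be a prime. Assume that $\rho(\cP)\neq0$, or that the hypothesis of (ii) holds. If $\chr\kappa(x)=0$, then $THH(k;\kappa(x))$ is rational, and only primes in $\rho^{-1}(0)$ come from it. So Theorem~\ref{thm:detection} and Proposition~\ref{prop:HH} show that $\cP$ comes from some $K(\kappa(x))$. By Theorem~\ref{thm:fields}, it is one of $\cP_0(x)$, $\cP_{\ell,1}(x)$ and $\cP_{\ell,\infty}(x)$.

\emph{The primes depend only on the component.} In a noetherian scheme, two points of the same connected component are linked by a chain of specializations and generizations. So let $x\rightsquigarrow x'$ with $x\neq x'$. Choose a strictly henselian discrete valuation ring $O$ and a map $\Spec(O)\to\Spec(k)$ sending the generic point to $x$ and the closed point to $x'$. By Theorem~\ref{thm:fields}, extending a residue field does not change the associated primes.

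We have $\bbK(O)=K(O)$, and the rank maps at both points of $\Spec(O)$ equal the truncation $K(O)\to K_0(O)=\bbZ$. Hence $\cP_0(x)=\cP_0(x')$ and $\cP_{\ell,\infty}(x)=\cP_{\ell,\infty}(x')$. Suppose that $\ell$ is invertible at $x'$. By Gabber's rigidity theorem \cite[\S IV.2]{Wei}, the map from $K(O)$ to the $K$-theory of its residue field is an equivalence modulo $\ell$. By Lemmas~\ref{lem:BP}(3) and~\ref{lem:heights}(1) and Theorem~\ref{thm:fields}, $K(O)$ then has only one prime of height one over $\ell$. Hence $\cP_{\ell,1}(x)=\cP_{\ell,1}(x')$.

\emph{Different components give different primes.} The components of $\Spec(k)$ give idempotents of $K_0(k)$. Their cones separate the corresponding primes $\cP_0(x)$, and likewise the primes $\cP_{\ell,\infty}(x)$.

For height one, write $k[1/\ell]=k_1\times\cdots\times k_r$ with connected factors. Put $R_i:=\bbK(k_i)$ and $R':=\prod_iR_i$. The map $R\to R'$ is a $K(1)$-equivalence, by Descent~2 and because $K(k)\to\bbK(k)$ has bounded above cofiber. Let $L$ be the finite localization of $R$ which kills $R\otimes V$. Then $\Spc(L)$ is the open subspace of primes containing $R\otimes V$, and the primes of height one over $\ell$ form the subset $\supp(L/\ell)$. As in Lemma~\ref{lem:heights}(3), we have $L\otimes_RN/\ell=0$ for every $K(1)$-acyclic $N$. Therefore
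\[
L/\ell\simeq E_1\oplus\cdots\oplus E_r,\qquad E_i:=L\otimes_RR_i/\ell,
\]
and the $E_i$ are perfect $L$-modules. For $i\neq j$, the module $R_i\otimes_RR_j$ is $K(1)$-equivalent to $R_i\otimes_{R'}R_j=0$. So $E_i\otimes_LE_j=0$, and the closed subsets $\supp(E_i)$ of $\Spc(L)$ are disjoint.

Let $x\in\Spec(k_i)$. Then $KU_{\ell,x}$ is an $L$-algebra, since it is killed by $V$, and it is an $R_i$-algebra. Thus $E_i\otimes_LKU_{\ell,x}$ has $KU_{\ell,x}/\ell$ as a retract. It follows that $\cP_{\ell,1}(x)\in\supp(E_i)$. So the primes of height one over $\ell$ form a discrete space with $r$ points.

This proves (ii), and (i) for noetherian rings. An arbitrary ring $k$ is the filtered colimit of its finitely generated subrings $k_\alpha$. The sets $\mathrm{comp}(k)$, $\mathrm{comp}(k[1/\ell])$ and $\rho^{-1}(\ell\bbZ)$ are the limits of the corresponding sets for the $k_\alpha$, and the bijections in (i) are compatible with the transition maps. So (i) holds in general.

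For (iii), the stated specializations come from the residue fields. There are no others, because $\rho^{-1}(\ell\bbZ)$ and $\{\cP_{\ell,\infty}\}=\supp(R\otimes V)$ are closed, and the primes of height one over $\ell$ form a discrete space. Lemma~\ref{lem:topology} gives the remaining claims. \qed

\subsection{Proof of Corollary~\ref{cor:nishida}}
We may assume that $\Spec(k)$ is connected. An element $z\in\bbK_n(k)$ with $n\neq0$ maps to zero in $\pi_n\bbQ=0$, so $\cone(z)\notin\cP_0$. By Theorem~\ref{thm:rings}(iii), $\cone(z)$ generates $\Core^l_k$ as a thick subcategory. The objects on which $z$ acts nilpotently form a thick subcategory containing $\cone(z)$. So $z$ acts nilpotently on the unit. \qed

\section{Proof of Theorem~\ref{thm:wild}}

Since $k$ is artinian, $R_k=K(k)$. The normalized Hochschild complex presents $HH(k/F;F)$ as the \emph{shuffle algebra} $\mathrm{Sh}$. This is a commutative dg algebra with zero differential. Its basis consists of the words in the letters $x$ and $y$, each letter having degree one, and its product is the signed shuffle product. The trace gives a map of commutative ring spectra $K(k)_\bbQ\to\mathrm{Sh}$. We construct classes in its image, and then characters of $\mathrm{Sh}$ which detect them.

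\subsection{Classes in $K$-theory}
Let $k_0=\bbQ[x,y]/(x,y)^2$, with maximal ideal $\mathfrak m$. Every tensor in $\mathfrak m^{\otimes w}$ is a Hochschild cycle of degree $w-1$, because $\mathfrak m^2=0$. Its image under Connes' operator lifts to $HC^-_w(k_0,\mathfrak m)$. By Goodwillie's theorem \cite{Goo}, the trace $K_w(k_0,\mathfrak m)_\bbQ\to HC^-_w(k_0,\mathfrak m)$ is bijective. Apply this to the word $x^{4j}y^4$ for $j\geq1$, and extend scalars to $F$. By the formula for Connes' operator \cite[\S2.1]{Lod}, we obtain a class $c_j\in K_{4j+4}(k)_\bbQ$ whose image in $\mathrm{Sh}$ is
\begin{equation}\label{eq:cyclic}
\sum_{i=0}^{4j+3}(-1)^i\sigma^i(x^{4j}y^4),
\end{equation}
where $\sigma$ rotates a word by one letter.

\subsection{Characters of the shuffle algebra}
The graded dual of $\mathrm{Sh}$ is the Hopf algebra $F\langle a,b\rangle$, freely generated by odd primitive elements $a$ and $b$ dual to $x$ and $y$. The elements $\alpha:=a^2$ and $\gamma:=b^2$ are even and primitive. Hence so are
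\[
\lambda_j:=\mathrm{ad}_\alpha^j(\gamma)=\sum_{r=0}^j(-1)^r\binom jr\alpha^{j-r}\gamma\,\alpha^r.
\]
Fix $n\geq1$ and let $J=\{1,2,4,\ldots,2^{n-1}\}$. Let $S_n:=F[t_j\mid j\in J]$, with $|t_j|=2j+2$ and zero differential. The element $g:=\exp(\sum_{j\in J}t_j\lambda_j)$ is group-like. Pairing with it therefore defines a map of commutative dg algebras $\chi:\mathrm{Sh}\to S_n$.

\begin{lemma}\label{lem:character}
For $j\in J$, the image of $c_j$ in $S_n$ is $(-1)^jt_j^2$.
\end{lemma}

\begin{proof}
Only words in $\alpha$ and $\gamma$ occur in $g$. The odd rotations in \eqref{eq:cyclic} are not words in $x^2$ and $y^2$, so they contribute nothing. The even rotations correspond to the rotations of $\alpha^{2j}\gamma^2$. So we must add up the coefficients of these words in $g$.

Each $\lambda_i$ has degree one in $\gamma$ and degree $i$ in $\alpha$. Hence only the terms $\frac12t_it_{i'}\lambda_i\lambda_{i'}$ with $i+i'=2j$ contribute. As $i$, $i'$ and $j$ are powers of two, this forces $i=i'=j$. The rotations of $\alpha^{2j}\gamma^2$ occurring in $\lambda_j^2$ are $\alpha^j\gamma^2\alpha^j$ and $\gamma\alpha^{2j}\gamma$. Each has coefficient $(-1)^j$.
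\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:wild}}
By Lemma~\ref{lem:character}, $c_1$ is not nilpotent. A non-zero multiple of it lifts to $K_8(k)$, and the lift is not nilpotent either.

For $0\leq m\leq n$, let $\mathfrak q_m:=(t_j\mid j\in J,\ j<2^m)$. These homogeneous primes form a chain of specializations in $\Spc(S_n)$. Let $\cP^{(m)}$ be their images in $\Spc(K(k)_\bbQ)=\rho^{-1}(0)$. By Lemma~\ref{lem:character}, for $j\in J$ the object $\cone(c_j)$ belongs to $\cP^{(m)}$ if and only if $t_j\notin\mathfrak q_m$, that is, if and only if $j\geq2^m$. So $\cP^{(0)}\rightsquigarrow\cdots\rightsquigarrow\cP^{(n)}$ is a chain of distinct points. Since $n$ is arbitrary, $\rho^{-1}(0)$ has infinite Krull dimension. \qed

\end{document}
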